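\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\re}{\mathrm{Re}\,}

\title{Testing gravitation with planetary ranging: analytical limits on Post-Einsteinian Gravity and on the MOND interpolating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radio tracking can reveal departures from General Relativity that the Parametrized Post Newtonian framework does not describe. We treat two of them analytically, after recalling the present limits.

For Post-Einsteinian Gravity, we construct a combination of Earth--Mars and Earth--Saturn ranges that no adjustment of the orbits or of the solar mass can remove. With the published range accuracies, it limits the linear and quadratic terms of the spatial metric to $|\chi_1|\lesssim10^{-22}\,$m$^{-1}$ and $|\chi_2|\lesssim9\times10^{-35}\,$m$^{-2}$. These values are 5 and 20 times smaller than the latest ones from the Cassini cruise, and rest on the same kind of simplified model. For quasi-linear MOND, we reduce the External Field Effect quadrupole to a single integral with an elementary, positive kernel. The Cassini measurement then gives optimal bounds on every monotonic interpolating function, without any parametric family.
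\end{abstract}

\noindent\textbf{Keywords:} tests of general relativity, radio science, MOND

\section{Introduction}
General Relativity (GR) agrees with every Solar System measurement made so far. Quantum corrections and the dynamics of galaxies nevertheless suggest modifications that grow with distance, and such modifications are not captured by constant post-Newtonian parameters. \citet{hees11b} studied two of them, Post-Einsteinian Gravity (PEG) and the External Field Effect (EFE) of MOND. They simulated the Cassini cruise in each theory, fitted the result with GR and compared the leftover signal with the tracking accuracy. This gave limits on PEG and no useful test of MOND.

In this communication we go further on both questions by analytical means. Sec.~\ref{sec:status} defines the two models and reviews what is known about them. Sec.~\ref{sec:signals} derives a lower bound on the PEG signal that survives any GR fit of planetary ranges, and then an exact expression of the EFE for an arbitrary interpolating function. All observational inputs are published values.

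\section{Solar System constraints beyond the PPN framework}\label{sec:status}
\subsection{The two models}
PEG \citep{jaekel05,jaekel06} adds two radial potentials to the metric of the Sun. Like \citet{hees11b}, we keep $g_{00}$ at its GR value and write, in isotropic coordinates,
\begin{equation}\label{peg}
g_{ij}=[g_{ij}]_{GR}-2\delta_{ij}\Psi(r),\qquad \Psi=\chi_1r+\chi_2r^2 .
\end{equation}
Their third term, proportional to $\gamma-1$, is measured at solar conjunction \citep{bertotti03} and is set to zero here.

In quasi-linear MOND \citep[QUMOND,][]{milgrom10}, the potential obeys $\nabla^2\Phi=\nabla\cdot[\nu(g)\nabla\Phi_N]$, where $\Phi_N$ is the Newtonian potential and $g=|\nabla\Phi_N|$. The interpolating function $\nu$ tends to 1 at large $g$ and behaves as $\sqrt{a_0/g}$ at small $g$. The Galactic field, directed along the unit vector $e_i$, then induces near the Sun the potential \citep{milgrom09,blanchet11}
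\begin{equation}
\delta\Phi=-\tfrac12Q_2\,x^ix^j\left(e_ie_j-\tfrac13\delta_{ij}\right).
\end{equation}

\subsection{Existing limits}
The latest PEG limits that we know of come from the Cassini cruise, one parameter being varied at a time \citep{hees12,hees13}:
\begin{equation}\label{old}
|\chi_1|<5.3\times10^{-22}\ \mathrm{m^{-1}},\qquad|\chi_2|<1.9\times10^{-33}\ \mathrm{m^{-2}} .
\end{equation}
\citet{hees11b} print $10^{-23}\,$m$^{-1}$ for $\chi_1$. The same simulation is reported with $5\times10^{-22}\,$m$^{-1}$ both earlier \citep{hees11a} and later, so we take (\ref{old}) as the reference.

The EFE has since been searched for in the ranging of Cassini at Saturn \citep{hees14}. The current value is \citep{park26}
\begin{equation}\label{q2obs}
Q_2=(1.6\pm1.8)\times10^{-27}\ \mathrm{s^{-2}} .
\end{equation}
Within the usual families of functions $\nu$, these measurements conflict with the radial acceleration relation (RAR) of the SPARC galaxies \citep{hees16,desmond24}, and they limit the MOND boost of the Galactic field at the Sun to about 2\% \citep{park26}.

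\subsection{What can still be gained?}
The limits (\ref{old}) use three years of data, whereas Mars and Saturn have been ranged for well over a decade. The difficulty is to show that the larger signal is not absorbed by the orbit fit. The conclusions on MOND, for their part, rest on numerical integration for chosen families. They do not say whether another function could cancel $Q_2$ through contributions of opposite signs.

\section{Analytical treatment of the signals}\label{sec:signals}
For PEG we adopt the criterion of \citet{hees11b}: the signal left by a GR fit must not exceed the accuracy of the data. We do not perform the fit. We exhibit a linear combination of the residuals that is independent of all fitted parameters, and apply the Cauchy--Schwarz inequality to it. For MOND we use the linearity of $Q_2$ in $\nu$.

\subsection{Post-Einsteinian Gravity}
The model contains the Sun and three test bodies: the Earth, Mars and Saturn (indices $E,M,S$). Their semi-major axes are $a=1\,$au, $b_M=1.524\,a$ and $b_S=9.537\,a$. We write $n$, $e$, $\varpi$ and $\lambda$ for mean motion, eccentricity, longitude of perihelion and mean longitude, and set $m=n_S/n_E=0.0340$. The GR fit may change $GM$ and all 18 initial conditions. The symbol $\Delta$ denotes a PEG quantity minus its fitted GR counterpart.

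We work to first order in $\Psi$ and $\Delta$, with uniformly sampled data. Corrections of relative order $e_M$, $e_S$ and $a/b_S$, each at most about 10\%, are neglected. Each link has a duration $T$ and is centred on $t=0$; brackets denote the time average over it. We use the window
\begin{equation}
W=\tfrac{15}{8}(1-x^2)^2,\qquad x=2t/T,
\end{equation}
for which $\av W=1$, $\av{W^2}=10/7$, $\av{W_x^2}=30/7$ and $\av{W_{xx}^2}=45$.

\paragraph{Orbits and light time.}
To leading order in $v/c$, the metric (\ref{peg}) gives the Lagrangian $\frac12(1+2\Psi)v^2+GM/r$ and leaves clock rates unchanged. Over an orbit of semi-major axis $b$, the perturbation $-\Psi v^2$ of the Hamiltonian averages to $-GM(\chi_1+\chi_2b)(1-e^2/2)$. Differentiating with respect to the angular momentum $nb^2\sqrt{1-e^2}$ gives
\begin{equation}\label{prec}
\dot\varpi=-n\sqrt{1-e^2}\,(\chi_1b+\chi_2b^2).
\end{equation}
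The precession in PEG was first studied by \citet{jaekel06}.

We now use the radial coordinate $R=\int_0^r(1+\Psi)\,dr=r(1+\bar\Psi)$, with $\bar\Psi=\frac12\chi_1R+\frac13\chi_2R^2$. If $L$ is the true longitude, the Lagrangian becomes
\[
\tfrac12\dot R^2+\tfrac12(1+2h)R^2\dot L^2+\frac{GM}{R}(1+\bar\Psi),\qquad h=\tfrac12\chi_1R+\tfrac23\chi_2R^2 .
\]
Putting $R\dot L^2\simeq GM/R^2$ in the small terms, we obtain the radial equation
\begin{equation}\label{radial}
\ddot R-R\dot L^2+\frac{GM}{R^2}=3\eta\,\frac{GM}{R^2},\qquad\eta=\tfrac12\chi_1R+\chi_2R^2 .
\end{equation}
Thus $\eta$ measures the violation of Kepler's third law. That violation and the precession are the classical probes of a fifth force \citep{talmadge88}.

In these coordinates the range exceeds the Euclidean distance $\rho$ by $\ell=\int h\,(d/R)^2dl$, where $d$ is the impact parameter of the ray. For a planet at radius $b$, at a heliocentric angle $\theta$ from the Earth, $d=ab\,|\sin\theta|/\rho$ and
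\begin{equation}\label{light}
\ell=\tfrac12\chi_1d^2\ln\frac{a+b+\rho}{a+b-\rho}+\tfrac23\chi_2d^2\rho .
\end{equation}
The residual is $\Delta\rho+\ell$. Its rms values on the two links are denoted $\sigma_M$ and $\sigma_S$.

\paragraph{The Mars link.}
To first order in $e$, a Keplerian orbit is
\[
R\,\mathrm e^{iL}=b\left[\mathrm e^{i\lambda}-\tfrac32e\,\mathrm e^{i\varpi}+\tfrac12e\,\mathrm e^{i(2\lambda-\varpi)}\right],\qquad R^2=b^2[1-2e\cos(\lambda-\varpi)].
\]
Hence $\rho^2$ contains an annual line $\re(A\,\mathrm e^{i\lambda_E})$, with
\begin{equation}
A=A_M+A_E=3ab_Me_M\,\mathrm e^{-i\varpi_M}-2a^2e_E\,\mathrm e^{-i\varpi_E}.
\end{equation}
The values $e_M=0.0934$, $e_E=0.0167$ and $\varpi_M-\varpi_E=233^\circ$ give $|A|=0.448\,a^2$ and $k\equiv\re(A_E/A)=0.048$. The annual part of $\Delta(\rho^2)$ is therefore $|A|\,\re[(\alpha+\beta t)\,\mathrm e^{i\varphi}]$, where $\varphi=\lambda_E+\arg A$, the constants $\alpha,\beta$ are complex, and
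\begin{equation}\label{omega}
\omega\equiv\mathrm{Im}\,\beta=\Delta n_E-(1-k)\dot\varpi_M-k\dot\varpi_E .
\end{equation}

The other lines, including the one due to the mutual inclination, lie at $0$, $2n_M-n_E$, $n_E-n_M$, $n_M$, $2n_E-n_M$ and $n_E+n_M$. All are at least $n_E-n_M$ away from $n_E$. Their overlap with $\dot W\sin\varphi$ decreases as the inverse square of $(n_E-n_M)T_M/2$, which is 26 for $T_M=18\,$yr. It amounts to a few per cent at most and is neglected. Since $\av{\dot W}=0$ and $\av{t\dot W}=-1$,
\begin{equation}\label{est}
\omega=\frac{2}{|A|}\av{\dot W\sin\varphi\;\Delta(\rho^2)},\qquad\Delta(\rho^2)=2\rho(\Delta\rho+\ell)-2\rho\ell .
\end{equation}

We bound the two terms by Cauchy--Schwarz. For the first we use
\[
\av{\dot W^2\rho^2\sin^2\varphi}=\frac{60}{7T_M^2}\,(a^2+b_M^2).
\]
For the second, (\ref{light}) shows that $2\rho\ell/\chi_1$ lies between 0 and $2.4\,a^3$ (the maximum is near $\theta=100^\circ$), and $2\rho\ell/\chi_2$ between 0 and $\frac43a^2b_M^2=3.1\,a^4$. A constant does not contribute to (\ref{est}), so only half of each interval counts. The result is
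\begin{equation}\label{mars}
|\omega|\le\frac{47.7\,\sigma_M}{aT_M}+\frac{6.54}{T_M}\left(2.4\,|\chi_1|a+3.1\,|\chi_2|a^2\right).
\end{equation}

\paragraph{The Saturn link.}
Let $\tau=n_St$, with primes denoting $d/d\tau$, and define $\xi=\Delta R_S/b_S$ and $Y=\Delta\lambda_E-\Delta L_S$. Linearizing (\ref{radial}) for Saturn, and its time average for the Earth, gives
\[
\xi''-3\xi-2\Delta L_S'+\frac{\Delta GM}{GM}=3\eta_S,\qquad
-3\frac{\Delta a}{a}-2\frac{\Delta n_E}{n_E}+\frac{\Delta GM}{GM}=3\eta_E .
\]
We subtract these equations, multiply by $W/2$ and integrate by parts:
\begin{equation}\label{J}
J\equiv\tfrac12\av{(W''-3W)\xi}-\av{W'Y}+\frac32\frac{\Delta a}{a}=\frac32(\eta_S-\eta_E)+(1-m)\frac{\Delta n_E}{n_S}.
\end{equation}

It remains to bound $J$ by the residual. To leading order in $a/b_S$, $\rho$ is $R_S$ minus the projection of the position of the Earth on the direction of Saturn. The term $\ell$ is smaller than the dynamical signal $a\eta_S$ by a factor of order $a/b_S$, up to a logarithm, and is dropped. Let $I$ and $N$ be the inclination and node of Saturn relative to the orbit of the Earth, and put $u=L_S-N$ and $\theta=\lambda_E-L_S$. The projection is $a$ times
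\[
\cos^2\!\tfrac I2\cos\theta+\sin^2\!\tfrac I2\cos(\theta+2u)-\tfrac32e_E\cos(L_S-\varpi_E)+\tfrac12e_E\cos(2\lambda_E-\varpi_E-L_S).
\]
Introduce the free complex parameters $\epsilon=\Delta(e_E\mathrm e^{i\varpi_E})$ and $\zeta=\mathrm e^{2iN}\Delta(\sin^2\frac I2\,\mathrm e^{-2iN})$. Then
\begin{align}
\Delta\rho/a&=X-\re(C\mathrm e^{i\theta})-\tfrac12\re\big(\bar\epsilon\,\mathrm e^{i(2\lambda_E-L_S)}\big),\\
X&=\frac{b_S}{a}\xi+\tfrac32\re(\epsilon\,\mathrm e^{-iL_S}),\qquad C=\frac{\Delta a}{a}+iY+\zeta\mathrm e^{2iu}-\re\zeta .\nonumber
\end{align}
The functions $X$ and $C$ vary slowly, so averaging over the annual motion gives
\begin{equation}\label{norm}
\sigma_S^2/a^2=\av{X^2}+\tfrac12\av{|C|^2}+\tfrac18|\epsilon|^2 .
\end{equation}

Choose $f=f_0+iW'$, with $f_0$ real, such that $\av{f_0}=\av{f\mathrm e^{2iu}}=3/2$. Then $\zeta$ cancels and $\re\av{fC}=\frac32\Delta a/a-\av{W'Y}$. Write $u=u_0+\tau$. For $T_S=13\,$yr we have $|\tau|\le1.387$, $\av{\cos2\tau}=0.130$ and $\av{W\cos2\tau}=0.555$. The second condition on $f$ reads
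\[
\av{(f_0-\tfrac32)\mathrm e^{2i\tau}}=\tfrac32\mathrm e^{-2iu_0}-2\av{W\cos2\tau}-\tfrac32\av{\cos2\tau},
\]
and its right side has modulus at most 2.81. We satisfy it by taking $f_0-\frac32$ to be a combination of the orthogonal functions $\cos2\tau-0.130$ and $\sin2\tau$, whose mean squares are 0.423 and 0.561. With $\av{W'^2}=2.23$, this gives for every $u_0$
\[
\av{|f|^2}\le2.25+2.81^2/0.423+2.23<23.2 .
\]

We also have $\av{(W''-3W)^2}=38.4$ and $|\av{(W''-3W)\mathrm e^{-i\tau}}|=4\av{W\cos\tau}\le4$. Expressing $\xi$ through $X$ and $\epsilon$ in (\ref{J}) therefore yields
\[
|J|\le\frac{a}{2b_S}\sqrt{38.4\av{X^2}}+\sqrt{23.2\av{|C|^2}}+\frac{3a}{b_S}|\epsilon| .
\]
A last use of Cauchy--Schwarz, with (\ref{norm}), gives
\begin{equation}\label{saturn}
|J|\le(0.11+46.4+0.79)^{1/2}\,\sigma_S/a<6.9\,\sigma_S/a .
\end{equation}

\paragraph{Combination of the two links.}
The only fitted quantity on the right of (\ref{omega}) and (\ref{J}) is $\Delta n_E$. It cancels in
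\begin{equation}\label{Omega}
\Omega\equiv n_SJ-(1-m)\,\omega=\tfrac32n_S(\eta_S-\eta_E)+(1-m)\left[(1-k)\dot\varpi_M+k\dot\varpi_E\right].
\end{equation}
Physically, the line of apsides of Mars provides the reference direction against which Kepler's third law is checked for Saturn. Inserting (\ref{prec}) and (\ref{radial}),
\begin{equation}
\Omega/n_E=(0.22-0.79)\,\chi_1a+(4.58-1.18)\,\chi_2a^2 .
\end{equation}

The DE440 ephemeris \citep{park21} fits the ranges of the NASA Mars orbiters to about $0.7\,$m rms and those of Cassini to about $3\,$m rms. We take these as upper limits on $\sigma_M$ and $\sigma_S$, with $T_M=18\,$yr and $T_S=13\,$yr. Then (\ref{mars}) and (\ref{saturn}) give
\begin{equation}\label{main}
\left|3.40\,\chi_2a^2-0.57\,\chi_1a\right|\le(4.7+1.9)\times10^{-12}+0.14\,|\chi_1|a+0.18\,|\chi_2|a^2 ,
\end{equation}
where 4.7 comes from Saturn and 1.9 from Mars. For one parameter at a time,
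\begin{equation}\label{new}
\boxed{\;|\chi_1|\lesssim1.0\times10^{-22}\ \mathrm{m^{-1}},\qquad|\chi_2|\lesssim9\times10^{-35}\ \mathrm{m^{-2}}\;}
\end{equation}
These limits improve on (\ref{old}) by factors of 5 and 20, well beyond the neglected terms. They take no credit for the averaging of noise over many measurements.

Like (\ref{old}), they hold in a simplified model and do not replace a fit of the real data, in which further parameters such as asteroid masses could absorb part of $\Omega$. The trans-Neptunian ring illustrates the size of this effect. A ring of mass $M_r$ and radius $R_r=43\,$au adds to $\Omega$
\[
\frac{M_r}{4MR_r^3}\left(n_Sb_S^3+3n_Mb_M^3\right)\simeq1.1\times10^{-4}\,n_E\frac{M_r}{M}.
\]
An error equal to the whole ring mass $5\times10^{-8}M$ of \citet{pitjeva13} would weaken (\ref{new}) by less than a factor of 2.

One could instead equate (\ref{prec}) to the supplementary precession of Mars, $-0.020\pm0.037\,$mas per century \citep{pitjeva13}. This gives the tighter values $\chi_1=(1.3\pm2.4)\times10^{-24}\,$m$^{-1}$ and $\chi_2=(0.6\pm1.0)\times10^{-35}\,$m$^{-2}$. We regard them as indicative only. That rate was fitted without the Kepler-law term, which by (\ref{Omega}) enters the same observable and even reverses its sign for $\chi_2$.

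\subsection{MOND External Field Effect}
Let $g_e$ be the Newtonian Galactic field at the Sun, and define $\nu_e=\nu(g_e)$ and $Q_*=g_e^{3/2}/\sqrt{GM}$. We measure $g$ in units of $g_e$, writing $s=g/g_e$. We assume only that $\nu$ is non-increasing, with $\nu=O(s^{-1/2})$ at small $s$ and $\nu-1=O(1/s)$ at large $s$. Equation~(24) of \citet{milgrom09}, which is exact in QUMOND, reads in these variables
\begin{equation}\label{milgrom}
Q_2=\frac94Q_*\int_0^\infty\frac{dw}{\sqrt w}\int_{-1}^1d\mu\,\left[\nu\big(\sqrt{1+w^2-2w\mu}\big)-1\right]\left[wP_2(\mu)-P_3(\mu)\right].
\end{equation}
Here $w=GM/(g_er^2)$ and $P_l$ are Legendre polynomials. The last factor changes sign, so the sign of $Q_2$ is not apparent. \citet{desmond24} evaluated numerically the contribution of each range of $g$ for one function. The closed form below and the bounds that follow from it are, to our knowledge, new.

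\paragraph{The kernel.}
We write $\nu-1$ as a superposition of unit steps, with the positive weight $-d\nu(s)$. The step that equals 1 below $s$ selects $\mu>\mu_0=(w+B/w)/2$, where $B=1-s^2$. The angular integral vanishes unless $|1-s|<w<1+s$. In that range it is
\begin{align*}
F&=\tfrac12w\mu_0(1-\mu_0^2)-\tfrac18(1-\mu_0^2)(5\mu_0^2-1)\\
&=\tfrac1{128}\left[-3w^4+4(2-B)w^2+6B^2-16B+16-12(2-B)B^2w^{-2}+5B^4w^{-4}\right].
\end{align*}
The integral $\int|F|w^{-1/2}dw$ is $O(s^3)$ at small $s$ and $O(s^{1/2})$ at large $s$. It is therefore integrable against $-d\nu$, and the integrals over $s$ and $w$ may be exchanged. A primitive of $128F/\sqrt w$ is
\[
\sqrt w\left[-\tfrac23w^4+\tfrac85(2-B)w^2+12B^2-32B+32+8(2-B)B^2w^{-2}-\tfrac{10}7B^4w^{-4}\right].
\]
At $w=|1\pm s|$ the bracket equals $\frac{512}{105}U(\mp s)$, where $U(s)=4+2s+3s^2+2s^3+4s^4$. Hence
\begin{equation}\label{kernel}
\boxed{\;Q_2=Q_*\int_0^\infty K(s)\,[-d\nu(s)],\qquad K(s)=\frac3{35}\left[\sqrt{1+s}\;U(-s)-\sqrt{|1-s|}\;U(s)\right]\;}
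\end{equation}

The kernel has three useful properties. First, $K(s)=s^{9/2}K(1/s)$, because $U$ is palindromic.

Second, $K$ is positive. For $s\le1$, multiplying by the conjugate expression gives
\[
K=\frac6{35}\,\frac{s^5(21+12s^2+16s^4)}{\sqrt{1+s}\,U(-s)+\sqrt{1-s}\,U(s)} .
\]
Since $\sqrt{1\pm s}\le1\pm s/2$, the denominator is at most $8+4s^2+6s^4$. Comparing coefficients and using the symmetry, we find
\begin{equation}\label{lower}
K(s)\ge\tfrac9{20}\min\left(s^5,s^{-1/2}\right),
\end{equation}
and the ratio of the two sides tends to 1 as $s\to0$ and as $s\to\infty$.

Third, $K$ increases up to $K(1)=3\sqrt2/5$ and decreases afterwards. Indeed, with $V(s)=2+s+6s^2+12s^3$,
\begin{equation}\label{deriv}
\frac{dK}{ds}=\frac{9s}{70}\left[\frac{V(s)}{\sqrt{1+s}}+\mathrm{sgn}(s-1)\frac{V(-s)}{\sqrt{|1-s|}}\right].
\end{equation}
For $s\ge3/4$, $V(-s)=2-s-6s^2(2s-1)$ is negative, which settles the range $3/4\le s<1$. The ranges $s<3/4$ and $s>1$ follow respectively from
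\begin{align*}
(1-s)V(s)^2-(1+s)V(-s)^2&=2s^3\left[35+12s^2(7-12s^2)\right]>0,\\
(s+1)V(-s)^2-(s-1)V(s)^2&=2(4+21s^2)>0 .
\end{align*}

\paragraph{A bound for every monotonic function.}
Every decrease of $\nu$ adds to $Q_2$, so no cancellation is possible. On any interval, $K$ is smallest at an endpoint. For all $s_1<s_2$ we therefore have
\begin{equation}\label{drop}
\nu(s_1)-\nu(s_2)\le\frac{Q_2}{Q_*\min\{K(s_1),K(s_2)\}} .
\end{equation}
Monotonicity alone allows no better constant. Equality is approached by concentrating the drop at that endpoint and moving the rest of the variation of $\nu$ to $s\to0$ and $s\to\infty$.

As in earlier work, we identify $\nu_eg_e$ with the measured acceleration of the Sun, $g_\odot=2.32\times10^{-10}\,$m\,s$^{-2}$ \citep{gaia21}. The $2\sigma$ upper limit of (\ref{q2obs}) then becomes
\begin{equation}\label{ratio}
Q_2/Q_*\le0.017\,\nu_e^{3/2}.
\end{equation}
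Since $K(0.9)=0.351$ and $K(2)=0.336$, every monotonic function must satisfy
\begin{equation}
\nu(0.9)-\nu(2)\le0.051\,\nu_e^{3/2}.
\end{equation}

The RAR function $\nu=(1-\mathrm e^{-\sqrt{g/a_0}})^{-1}$, with $a_0=1.2\times10^{-10}\,$m\,s$^{-2}$ \citep{mcgaugh16}, has $g_e=1.32\,a_0$. It takes the values 1.506, 1.464 and 1.245 at $s=0.9$, 1 and 2. Any monotonic function through these three points gives $Q_2\ge1.5\times10^{-26}\,$s$^{-2}$, more than $7\sigma$ above (\ref{q2obs}), whatever its shape elsewhere. Within QUMOND, the conflict can thus be removed only by changing $\nu$ in this narrow range. Whether galaxies allow such a change depends on the sample \citep{desmond24,varasteanu26}.

\paragraph{The boost at the Sun.}
Suppose that $\nu=1$ above some acceleration $g_c\ge g_e$. Equations (\ref{lower}), (\ref{drop}) and (\ref{ratio}) give
\begin{equation}
\frac{\nu_e-1}{\nu_e^2}\le0.038\sqrt{g_c/g_\odot}.
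\end{equation}
A 40\% boost thus requires the modification to persist up to about $7\times10^{-9}\,$m\,s$^{-2}$, the solar field at 900\,au. Conversely, a plateau in $\nu$ that ends at a large enough $g_c$ makes $Q_2$ arbitrarily small. The 2\% limit of \citet{park26} therefore cannot extend to all monotonic functions.

A single qualitative condition restores a limit: that $\sqrt s\,(\nu-1)$ be non-increasing. It holds for the standard $n$ and $\delta$ families \citep{desmond24} with $n,\delta\ge1$. Integrating (\ref{kernel}) by parts gives $Q_2=Q_*\int(\nu-1)\,dK$. Under this condition, $\nu-1-(\nu_e-1)/\sqrt s$ has the sign of $dK/ds$ on both sides of $s=1$. Consequently
\begin{equation}\label{boost}
Q_2\ge Q_*(\nu_e-1)\int_0^\infty\frac{dK}{\sqrt s}=\frac{45\pi}{448}\,Q_*(\nu_e-1).
\end{equation}

To evaluate the integral we use (\ref{deriv}). The second term on $s<1$ gives Beta integrals:
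\[
-\frac9{70}\int_0^1V(-s)\sqrt{\frac{s}{1-s}}\,ds=\frac9{70}\cdot\frac{25\pi}{32}=\frac{45\pi}{448}.
\]
With $Z(s)=3s^3-\frac32s^2+\frac{19}8s-\frac{25}{16}$, the remaining terms, integrated up to $\Lambda$, give $9/70$ times
\[
Z(\Lambda)\sqrt{\Lambda(\Lambda+1)}+Z(-\Lambda)\sqrt{\Lambda(\Lambda-1)}+\frac{25}{16}\ln\frac{\sqrt\Lambda+\sqrt{\Lambda+1}}{\sqrt\Lambda+\sqrt{\Lambda-1}},
\]
which tends to zero as $\Lambda\to\infty$.

The constant in (\ref{boost}) is optimal. It is approached by $\nu-1=(\nu_e-1)/\sqrt s$, modified at very small and very large $s$ to meet the asymptotic conditions. Combining (\ref{boost}) with (\ref{ratio}) gives $(\nu_e-1)\nu_e^{-3/2}\le0.054$. Discarding the unphysical branch $\nu_e>300$, we obtain
\begin{equation}
\nu_e\le1.06
\end{equation}
for the whole class. The limit becomes 1.08 if $g_\odot$ is lowered to $2.0\times10^{-10}\,$m\,s$^{-2}$.

\section{Conclusions}
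We have isolated a combination of Mars and Saturn ranges that is insensitive to the initial conditions and to the solar mass. In a simplified model of the kind used for the Cassini cruise, it tightens the latest limits on the PEG parameters $\chi_1$ and $\chi_2$ by factors of 5 and 20. It does not improve the limit on $\gamma$. For QUMOND, we have expressed the EFE quadrupole exactly through a positive kernel. The Cassini measurement then bounds the variation of any monotonic interpolating function over any range of accelerations. Under one further qualitative condition, it limits the boost at the Sun to 6\%.

Two steps remain. The PEG parameters should be estimated in a full ephemeris fit, together with the masses of the minor bodies. It is also an open question whether $Q_2$ is positive for every monotonic function in the nonlinear Poisson formulation of MOND, to which (\ref{milgrom}) applies only approximately.

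\end{document}
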